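\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\cL}{\mathcal L}
\newcommand{\bca}{(2\text{-}31)}
\newcommand{\cab}{(31\text{-}2)}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\pex}{pex}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\fmax}{fmax}
\DeclareMathOperator{\nest}{nest}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\title[Real zeros of $q$-Eulerian polynomials]{Real zeros of $q$-Eulerian polynomials with special kinds of descents and excedances}
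\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Williams' $q$-Eulerian polynomials, which count permutations by descents and occurrences of the pattern 2-31, have only real zeros for every $q\ge0$. In an explicit range of weights, this remains true when one also counts descents of type 2 and foremaxima, or equivalently pure excedances and fixed points. Both results come from a criterion for the moments of a Jacobi-type continued fraction to be real-rooted. Its proof expresses the moments, at negative values of the variable, through P\'olya frequency sequences. As an application, we determine all rates for which the particle-number generating polynomials of the three-parameter open asymmetric exclusion process are real-rooted. The criterion also applies to cells of totally nonnegative Grassmannians, to crossings in set partitions and to the $q$-Gaussian law.
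\end{abstract}

\subjclass[2020]{05A05, 05A15, 26C10, 33D45, 60K35}
\keywords{Eulerian polynomials, real zeros, continued fraction, descent, excedance, gamma-positivity, exclusion process}
\maketitle

\section{Introduction}

Descents and excedances on the symmetric group $\Sym_n$ are both enumerated by the Eulerian polynomial, and Frobenius showed that all its zeros are real. Log-concavity follows from this, and so does $\gamma$-positivity, since the polynomial is palindromic. The combinatorial theory of continued fractions \cite{Fl} has produced many refinements of the Eulerian polynomials. Their $\gamma$-positivity can often be read off from the fraction \cite{ShZ,HMZ}, but the location of their zeros cannot. This paper gives a method for locating the zeros.

Let $\sigma\in\Sym_n$, with $\sigma(0)=0$ and $\sigma(n+1)=n+1$. An index $1\le i\le n$ is
\begin{itemize}
\item a \emph{descent} ($\des$) if $\sigma(i)>\sigma(i+1)$, and a \emph{record} if $\sigma(j)<\sigma(i)$ for all $j<i$;
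\item a \emph{descent of type 2} ($\des_2$) if it is a record and a descent, and a \emph{foremaximum} ($\fmax$) if it is a record and not a descent;
\item an \emph{excedance} ($\exc$) if $\sigma(i)>i$, and a \emph{fixed point} ($\fix$) if $\sigma(i)=i$;
\item a \emph{pure excedance} ($\pex$) if $\sigma(i)>i$ and no $j<i$ has $i\le\sigma(j)\le\sigma(i)$.
\end{itemize}
The symbols in parentheses denote the numbers of such indices. We also put
\begin{align*}
\bca\,\sigma&=\#\{i<j<n:\ \sigma(j+1)<\sigma(i)<\sigma(j)\},\\
\nest\sigma&=\#\{i<j:\ j\le\sigma(j)<\sigma(i)\ \text{ or }\ \sigma(j)<\sigma(i)<i\}.
\end{align*}
The \emph{moments} of the J-fraction with coefficients $(\gamma_h)_{h\ge0}$ and $(\beta_h)_{h\ge1}$ are defined by
\[
\sum_{n\ge0}\mu_nz^n=\cfrac{1}{1-\gamma_0z-\cfrac{\beta_1z^2}{1-\gamma_1z-\cfrac{\beta_2z^2}{\cdots}}}.
\]
Equivalently, $\mu_n$ counts Motzkin paths of length $n$, with weight $\gamma_h$ for a level step at height $h$ and weight $\beta_h$ for a down step from height $h$.

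The statistics $\des_2$ and $\pex$ were studied by Baril and Kirgizov \cite{BK}. Han, Mao and Zeng \cite{HMZ} related them to the moments $A_n(t,\lambda,y,w)$ for
\begin{equation}\label{eq:A}
\gamma_h=w+h(1+t),\qquad\beta_h=t(\lambda+h-1)(y+h-1).
\end{equation}
They proved that $A_n(t,\lambda,1,w)$ enumerates both $(\des,\des_2,\fmax)$ and $(\exc,\pex,\fix)$, and that $A_n(t,\lambda,y,0)$ is $\gamma$-positive. Their two equidistribution conjectures were later proved by Ding and Yan \cite{DY}.

Write $[h]=1+q+\cdots+q^{h-1}$, and let $B_n(t,\lambda,w\,|\,q)$ be the moments for
\begin{equation}\label{eq:B}
\gamma_h=wq^h+(1+t)[h],\qquad \beta_h=t\,[h]\bigl([h-1]+\lambda q^{h-1}\bigr).
\end{equation}
As we recall in Section~\ref{sec:prelim}, the results of \cite{SZ,HMZ} give
\begin{subequations}
\begin{align}
B_n(t,\lambda,w\,|\,q)&=\sum_{\sigma\in\Sym_n}t^{\des\sigma}\lambda^{\des_2\sigma}w^{\fmax\sigma}q^{\bca\sigma}\label{eq:lin}\\
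&=\sum_{\sigma\in\Sym_n}t^{\exc\sigma}\lambda^{\pex\sigma}w^{\fix\sigma}q^{\nest\sigma}.\label{eq:cyc}
\end{align}
\end{subequations}
The best known member of this family is
\[
E_n(t\,|\,q)=B_n(t,1,1\,|\,q)=\sum_{\sigma\in\Sym_n}t^{\des\sigma}q^{\bca\sigma}.
\]
Williams \cite{Wil} found these $q$-Eulerian polynomials while counting Postnikov's cells of totally nonnegative Grassmannians. They also count permutation tableaux and crossings of permutations \cite{SW,Cor}, and they are partition functions of the asymmetric exclusion process \cite{CW}. Their $\gamma$-positivity is due to Br\"and\'en \cite{Bra}; see also \cite{ShZ}.

Real-rootedness of $E_n$ is classical for $q=1$ and for $q=0$, where $E_n$ is the Narayana polynomial. At $q=1$ it is also known for derangements \cite{Zha}, with a weight on cycles \cite{Bre}, and in multivariate form for the symmetric exclusion process \cite{BBL,BLV}. Savage and Visontai \cite{SV} treated the different $q$-analogues given by inversions and the major index. We know of no earlier result giving real-rootedness of all the $E_n(t\,|\,q)$ for any positive $q\ne1$.

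\subsection{Main results}
Let $f$ and $g$ be real-rooted, with zeros $t_1\ge t_2\ge\cdots$ and $u_1\ge u_2\ge\cdots$, both lists being completed by $-\infty$. We say that $f$ \emph{interlaces} $g$ if $u_1\ge t_1\ge u_2\ge t_2\ge\cdots$, and \emph{strictly} if no two finite terms are equal. By convention, the zero polynomial is real-rooted and satisfies all interlacing relations.

\begin{theorem}\label{thm:B}
Let $q\ge0$, $\lambda>0$, $(1-q)\lambda\le1$ and $0\le v,w\le\lambda$. Then the polynomials $B_n(t,\lambda,w+vt\,|\,q)$, $n\ge0$, are real-rooted in $t$, and each interlaces the next.
\end{theorem}

The hypothesis $(1-q)\lambda\le1$ cannot be weakened; see the remark ending Section~\ref{sec:asep}. Let $\mathfrak D_n^*$ be the set of derangements in $\Sym_n$ having no index $i$ with $\sigma^{-1}(i)<i<\sigma(i)$.

\begin{corollary}\label{cor:E}
For every $q\ge0$, the polynomials $E_n(t\,|\,q)$ and the $q$-derangement polynomials $B_n(t,1,0\,|\,q)$ are real-rooted. The zeros of $E_n$ are simple, and $E_n$ strictly interlaces $E_{n+1}$. If $\lambda>0$ and $(1-q)\lambda\le1$, then
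\begin{equation}\label{eq:gamma}
\sum_{\sigma\in\mathfrak D_n^*}t^{\exc\sigma}\lambda^{\pex\sigma}q^{\nest\sigma}
\end{equation}
is real-rooted as well.
\end{corollary}

The coefficients of \eqref{eq:gamma} are the $\gamma$-coefficients of $B_n(t,\lambda,0\,|\,q)$, which are therefore log-concave.

In the \emph{open asymmetric exclusion process} on $n$ sites, each site holds at most one particle. A particle jumps to an empty neighboring site at rate $1$ to the right and at rate $q\ge0$ to the left. Particles enter an empty first site at rate $\alpha>0$ and leave the last site at rate $\beta>0$. Let $N_n$ be the number of particles in the stationary state.

\begin{theorem}\label{thm:asep}
The polynomial $\mathbb E\,t^{N_n}$ is real-rooted for every $n$ if and only if
\[
\min(\alpha,\beta)\ge1-q\qquad\text{or}\qquad\alpha+\beta=1-q.
\]
For all other rates it has a nonreal zero for every sufficiently large $n$.
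\end{theorem}

Thus, exactly for these rates, every $N_n$ is distributed as a sum of independent Bernoulli variables. The positive assertions above all come from one criterion.

\begin{theorem}\label{thm:main}
Let $q,\kappa,v,w,b,b'\ge0$ and $\lambda>0$. Put $L=w+vt$ and $M=b+b't$, and let $\mu_n(t)$ be the moments for
\begin{equation}\label{eq:J}
\gamma_h=L+M[h],\qquad\beta_h=t\,[h]\bigl(\lambda+\kappa[h-1]\bigr).
\end{equation}
Assume that
\begin{equation}\label{eq:cond}
\kappa\ge(q-1)\lambda\qquad\text{and}\qquad \Phi(t):=\lambda LM-\kappa L^2-\lambda^2t\ge0\quad\text{for all }t<0.
\end{equation}
Then every $\mu_n$ is real-rooted and interlaces $\mu_{n+1}$. If moreover $q\notin\{0,1\}$, $\kappa vw>0$ and both inequalities in \eqref{eq:cond} are strict, then the zeros are simple and the interlacing is strict.
\end{theorem}

\begin{corollary}\label{cor:other}
The following have only real zeros.
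\begin{enumerate}[a)]
\item For $q>0$, the polynomial $\sum_kt^k\sum_Cq^{\dim C}$, where $C$ runs over the cells of the totally nonnegative Grassmannian $\mathrm{Gr}^{\ge0}_{k,n}$.
\item For $0\le q\le1$, the polynomial $\sum_\pi t^{\mathrm{blocks}(\pi)}q^{\mathrm{cr}(\pi)}$ over partitions of $\{1,\dots,n\}$. Here $\mathrm{cr}$ counts crossings of the arcs joining consecutive elements of blocks.
\item For $0\le q<1$, the characteristic function of the $q$-Gaussian law, whose J-fraction has $\gamma_h=0$ and $\beta_h=[h]$.
\end{enumerate}
\end{corollary}

To prove Theorem~\ref{thm:main} we fix $t<0$. All the $\beta_h$ are then negative, so the moments do not come from a positive measure. We represent them instead by contour integrals whose weights are generating functions of P\'olya frequency sequences, or limits of these. Counting sign changes then shows that $(\mu_n)$ is a Sturm sequence.

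Several tools are classical. Combining Rolle's theorem with Schoenberg's variation-diminishing property is the method used for bell-shaped kernels by Hirschman and Widder \cite{HW}. Our integrals are variants of the $q$-beta integrals of Askey and Roy \cite{AR} and Askey \cite{Ask}, and we evaluate them by shifting the contour, as Kalnins and Miller do \cite{KM}.

Section~\ref{sec:proof} contains the proofs of Theorems~\ref{thm:main} and~\ref{thm:B} and of the corollaries. Section~\ref{sec:asep} treats the exclusion process, and the last section lists open questions.

\subsection{Preliminaries on J-fractions}\label{sec:prelim}
For an index $i$ with $\sigma(i)\ge i$, put
\[
\ell=\#\{j<i:\ i<\sigma(j)<\sigma(i)\},\qquad \ell'=\#\{j<i:\ \sigma(j)>\sigma(i)\}.
\]
If $\sigma(i)<i$, reverse all these inequalities. Give a fixed point the weight $\mathsf e_{\ell'}$. Give an excedance $i$ the weight $\mathsf a_{\ell,\ell'}$ if $\sigma^{-1}(i)>i$, and $\mathsf d_{\ell,\ell'}$ otherwise. Give any other index $i$ the weight $\mathsf b_{\ell,\ell'}$ if $\sigma^{-1}(i)<i$, and $\mathsf c_{\ell,\ell'}$ otherwise. By \cite[Theorem 2.9]{SZ}, the sums over $\Sym_n$ of the products of these weights are the moments for
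\begin{equation}\label{eq:master}
\gamma_h=\mathsf c^\star_{h-1}+\mathsf d^\star_{h-1}+\mathsf e_h,\qquad\beta_h=\mathsf a^\star_{h-1}\mathsf b^\star_{h-1},
\end{equation}
where $\mathsf a_h^\star=\sum_{\ell+\ell'=h}\mathsf a_{\ell,\ell'}$, and similarly for the other letters.

By \cite[Theorem 3.1]{HMZ}, the same sums arise as follows. For a value $i$, let $\ell$ and $\ell'$ count the descents $j$ with $\sigma(j)>i>\sigma(j+1)$ lying respectively to its left and to its right. Weight valleys by $\mathsf a_{\ell,\ell'}$, peaks by $\mathsf b_{\ell,\ell'}$, double descents by $\mathsf c_{\ell,\ell'}$, foremaxima by $\mathsf e_{\ell'}$ and the other double ascents by $\mathsf d_{\ell-1,\ell'}$.

Descents of type 2 are the peaks with $\ell=0$. Hence \eqref{eq:lin} follows from the choice
\[
\mathsf a_{\ell,\ell'}=\mathsf d_{\ell,\ell'}=q^{\ell'},\qquad \mathsf b_{\ell,\ell'}=t\lambda^{\delta_{\ell,0}}q^{\ell'},\qquad\mathsf c_{\ell,\ell'}=tq^{\ell'},\qquad\mathsf e_{\ell'}=wq^{\ell'}.
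\]
Pure excedances are the indices of weight $\mathsf a_{0,\ell'}$. Exchanging $\mathsf a$ with $\mathsf b$ and $\mathsf c$ with $\mathsf d$ therefore gives \eqref{eq:cyc}.

We use two standard rules. First, if the linear functional $\cL[x^n]=\mu_n$ has coefficients $(\gamma_h,\beta_h)$, then the numbers $\cL[(rx+r')^n]$ are the moments for $(r\gamma_h+r',\,r^2\beta_h)$. Second, let $\xi_0=0$, and let $\mu_n$ and $\mu_n'$ be the moments for
\[
(\xi_{2h}+\xi_{2h+1},\ \xi_{2h-1}\xi_{2h})\qquad\text{and}\qquad(\xi_{2h+1}+\xi_{2h+2},\ \xi_{2h}\xi_{2h+1}).
\]
These are the two contractions of one Stieltjes fraction, and
\begin{equation}\label{eq:contr}
\mu_{n+1}=\xi_1\mu_n'.
\end{equation}

\section{Proof of the main results}\label{sec:proof}

Let $\cL_{a,c}$ be the functional with coefficients
\begin{equation}\label{eq:ASC}
\gamma_h=(c-a)q^h,\qquad\beta_h=-(1-q^h)(1-acq^{h-1}).
\end{equation}
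Up to scaling, it is the Al-Salam--Chihara functional with imaginary parameters. The main step is the following sign rule.

\begin{theorem}\label{thm:sign}
Let $a,c,q>0$ with $(1-q)(1-ac)>0$, and let $X$ lie strictly between $c-1/c$ and $1/a-a$. Put $m_n=\cL_{a,c}[(x-X)^n]$. If $m_n=0$, then $m_{n-1}m_{n+1}<0$.
\end{theorem}

\subsection{Sign changes of Laurent series}
Fix an annulus $r<|z|<r'$, and consider real Laurent series $f=\sum_{k\in\mathbb Z}f_kz^k$ converging on it. Let $S(f)$ be the number of sign changes of $(f_k)$, zeros being ignored, and put
\[
\Delta_k(f)=f_k^2-f_{k-1}f_{k+1}.
\]
A \emph{P\'olya product} is a nonzero real Laurent monomial times a finite or infinite product of factors
\begin{equation}\label{eq:factors}
1+\tau z,\qquad1+\tau/z,\qquad(1-\tau z)^{-1},\qquad(1-\tau/z)^{-1},
\end{equation}
where the numbers $\tau$ are positive and summable, and no pole lies in the annulus. Up to sign, these are generating functions of P\'olya frequency sequences \cite{Ed}. For $0<p<1$, write $(z;p)_\infty=\prod_{j\ge0}(1-zp^j)$. Jacobi's triple product gives the example
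\begin{equation}\label{eq:theta}
\theta_p(z):=(-z;p)_\infty(-p/z;p)_\infty=\frac1{(p;p)_\infty}\sum_{k\in\mathbb Z}p^{k(k-1)/2}z^k.
\end{equation}
It satisfies $\theta_p(pz)=\theta_p(z)/z$ and $\theta_p(p/z)=\theta_p(z)$.

The next lemma is classical; we include its short proof.

\begin{lemma}\label{lem:S}
\begin{enumerate}[a)]
\item If $f\ne0$ has $N$ zeros in $(r,r')$, counted with multiplicity, then $S(f)\ge N$.
\item If $\omega$ is a P\'olya product and $Q\ne0$ is a real polynomial, then $S(Q\omega)\le\deg Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U>0$ and $y_k=f_kU^k$. The $k$th coefficient of $(U-z)f$ has the sign of $y_k-y_{k-1}$. Suppose that $y_{k_0},\dots,y_{k_j}$ alternate in sign. Then so do the sums of these differences over $(k_0,k_1],\dots,(k_{j-1},k_j]$. The alternation extends to the sum over $(-\infty,k_0]$ if $y_k\to0$ at $-\infty$, and to the sum over $(k_j,\infty)$ if $y_k\to0$ at $+\infty$. At least one of these limits always holds, and both hold when $r<U<r'$. Thus
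\[
S((U-z)f)\ge S(f)\quad(U>0),\qquad S((U-z)f)\ge S(f)+1\quad(r<U<r').
\]
The second inequality gives a), on factoring out the zeros one at a time.

The first inequality shows that multiplication by either of the last two factors in \eqref{eq:factors} does not increase $S$. The same holds for the first two factors, since inserting a positive combination of two adjacent terms between them creates no sign change. Finally, an upper bound on $S$ survives coefficientwise limits. This proves b).
\end{proof}

\begin{lemma}\label{lem:T}
Let $\omega$ be a P\'olya product, let $P\neq0$ be a real polynomial with all its zeros in $(r,r')$, and put $R=P\omega$. Then $\Delta_k(R)\ge0$ for all $k$. The inequalities are strict if $\omega(z)=\theta_p(sz)\,\omega_1(z)$, where $s>0$ and $\omega_1$ is a P\'olya product.
\end{lemma}

\begin{proof}
It suffices to prove the strict statement, since $\theta_p(\sqrt p\,z)\to1$ locally uniformly as $p\to0$. Let $N=\deg P$, let $\ell\neq0$ be a real polynomial of degree at most one, and put $d=\ell R$. We claim that
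\begin{equation}\label{eq:claim}
d_m=0\quad\Longrightarrow\quad d_{m-1}d_{m+1}<0.
\end{equation}

Put $e=\ell P\omega_1$. By \eqref{eq:theta}, $d_m$ is a positive multiple of $G(p^{-m})$, where
\[
G(u)=\sum_ke_k\,p^{k(k+1)/2}s^{-k}u^k
\]
converges for all $u\ne0$. Lemma~\ref{lem:S} gives $S(G)=S(e)\le N+1$, so $G$ has at most $N+1$ positive zeros, counted with multiplicity. Hence there is a real polynomial $\pi$ of degree at most $N+1$ such that $\pi(p^{-m})$ has the sign of $d_m$ for every $m$. The same lemma gives $N\le S(d)\le N+1$.

Suppose that \eqref{eq:claim} fails at $m$. Choose one nonzero term of $d$ from each run of constant sign. If $d_{m-1}d_{m+1}>0$, choose $d_{m-1}$ in its run, and adjoin $d_m$ and $d_{m+1}$. Otherwise adjoin two consecutive zero terms. In both cases we obtain at least $N+3$ terms that alternate weakly in sign and are not all zero. The divided difference of $\pi$ at the corresponding points is then a sum of terms of the same weak sign, not all zero. But it vanishes, because its order exceeds $\deg\pi$. This proves \eqref{eq:claim}.

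Taking $\ell=1$ shows that $(R_{m-1},R_m)\ne(0,0)$. We may therefore take $\ell=R_{m-1}-R_mz$, for which
\[
(d_{m-1},d_m,d_{m+1})=\bigl(\Delta_{m-1}(R),\,0,\,-\Delta_m(R)\bigr).
\]
So all the $\Delta_m(R)$ are nonzero and have the same sign. Fix $\rho\in(r,r')$. At the last index $m$ maximizing $|R_m|\rho^m$ we have $\Delta_m(R)>0$, so this sign is positive.
\end{proof}

\subsection{Two contour integrals}
Let $a,c,q$ be as in Theorem~\ref{thm:sign}. Put
\[
x=x(z)=z-1/z,\qquad dx=(z+1/z)\,\frac{dz}z,
\]
and fix $\rho$ strictly between $c$ and $1/a$. We define a weight $\Omega$ and a contour $\Gamma$.

If $q<1$, then $c<1/a$. Let $\Gamma$ be the positively oriented circle $|z|=\rho$, and put
\begin{equation}\label{eq:Om1}
\Omega(z)=\frac{(-qz/a;q)_\infty\,(-q/(cz);q)_\infty}{(az;q)_\infty\,(c/z;q)_\infty}\;\theta_q(az)\,\theta_q(c/z).
\end{equation}
This is a P\'olya product on $c<|z|<1/a$, and all its Laurent coefficients are positive.

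If $q>1$, then $1/a<c$. Put $r_j=x(cq^j)$ and $p_j=x(1/(aq^j))$, so that $\cdots<p_1<p_0<r_0<r_1<\cdots$. For $1\le K\le\infty$, let
\begin{align}\label{eq:Psi}
\Psi_K&=\prod_{0\le j<K}\frac{(r_j-x)(x-p_j)}{acq^{2j}}\\
&=\prod_{0\le j<K}\Bigl(1-\frac z{cq^j}\Bigr)\Bigl(1+\frac1{cq^jz}\Bigr)\Bigl(1-\frac1{aq^jz}\Bigr)\Bigl(1+\frac z{aq^j}\Bigr).\notag
\end{align}
Let $\Omega=1/\Psi_\infty$, and let $\Gamma$ be the line $\operatorname{Re}z=\rho$, oriented upwards. On the strip $\rho\le\operatorname{Re}z\le q\rho$, each factor of index $j$ has real part at least $1-O(q^{-j})$. Hence there are $K_0$ and $\delta>0$ such that, on this strip,
\begin{equation}\label{eq:dom}
|\Psi_{K'}|\ge\delta\,|\Psi_K|\qquad(K_0\le K\le K'\le\infty).
\end{equation}
In particular, $\Omega$ decays faster than any power of $|z|$ at infinity in the strip.

In both cases, cancelling factors in the products gives
\begin{equation}\label{eq:pearson}
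(qz+a)(qz-c)\,\Omega(qz)=(1/z-a)(1/z+c)\,\Omega(z).
\end{equation}
For a polynomial $f$, put
\[
I[f]=\frac1{2\pi i}\int_\Gamma f(x)\,\Omega(z)\,dx.
\]

\begin{lemma}\label{lem:I}
The number $I[1]$ is real and nonzero, and $I[f]=I[1]\,\cL_{a,c}[f]$.
\end{lemma}

\begin{proof}
We compare the two functionals on the basis
\[
e_k(x)=\prod_{0\le j<k}(1-a^2q^{2j}-aq^jx)=\prod_{0\le j<k}(1-aq^jz)(1+aq^j/z).
\]
Take $\xi_{2h+1}=1-acq^h$ and $\xi_{2h}=-a^2(1-q^h)$ in \eqref{eq:contr}. Then $\mu_n=\cL_{a,c}[e_1^n]$ and $\mu_n'=\cL_{aq,c}[e_1^n]$. Hence $\cL_{a,c}[e_1f]=(1-ac)\cL_{aq,c}[f]$ for all $f$. By iteration,
\[
\cL_{a,c}[e_k]=\prod_{0\le j<k}(1-acq^j).
\]

Now let $g(z)=(z+aq^k)(z-c)\,e_k(x)\,\Omega(z)$. From \eqref{eq:pearson} we get
\[
g(qz)=(1/z-aq^k)(1/z+c)\,e_k(x)\,\Omega(z),
\]
and therefore
\[
g(z)-g(qz)=(z+1/z)(x+aq^k-c)\,e_k(x)\,\Omega(z).
\]
The factor $z-c$ cancels the only pole of $\Omega$ that can lie between $\Gamma$ and $q\Gamma$. By Cauchy's theorem, $I[(x+aq^k-c)e_k]=0$. Since
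\[
e_{k+1}=(1-acq^k)e_k-aq^k(x+aq^k-c)e_k,
\]
we obtain $I[e_{k+1}]=(1-acq^k)I[e_k]$. Thus $I=I[1]\,\cL_{a,c}$.

Complex conjugation shows that $I[1]$ is real. If $q<1$, then $I[1]=\Omega_{-1}+\Omega_1>0$. If $q>1$, then \eqref{eq:dom} and dominated convergence give
\[
\lim_{K\to\infty}I[\Psi_K/\Psi_1]=\frac1{2\pi i}\int_\Gamma\frac{dx}{\Psi_1}=\frac{ac}{r_0-p_0}\ne0.
\]
So $I$ is not the zero functional, and $I[1]\ne0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sign} for $q<1$}
The factor $z+1/z$ in $dx$ has nonreal zeros, so Lemma~\ref{lem:T} does not apply to the integrand directly. We remove this factor by integrating by parts.

Rescale $\Omega$ so that $I[1]=1$, and write $\CT$ for the constant term on $c<|z|<1/a$. We have $X=x(U)$ for some $U\in(c,1/a)$, and
\begin{equation}\label{eq:y}
y:=x-X=(z-U)\Bigl(1+\frac1{Uz}\Bigr).
\end{equation}
Since $z\frac{d}{dz}y^n=ny^{n-1}(z+1/z)$, Lemma~\ref{lem:I} gives
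\begin{equation}\label{eq:parts}
n\,m_{n-1}=\CT\bigl[-y^nz\,\Omega'(z)\bigr].
\end{equation}
Each factor $\varphi$ in \eqref{eq:factors} has exactly one zero or pole $\zeta\ne0,\infty$. In all four cases,
\[
\frac{z\varphi'(z)}{\varphi(z)}=\varepsilon_\zeta-\frac{|\zeta|}{z-\zeta}\qquad\text{with }\varepsilon_\zeta\in\{0,1,-1\}.
\]
Put $F=y^n\Omega$ and $R_\zeta=F/(z-\zeta)$. Summing over the factors of \eqref{eq:Om1}, we find
\begin{equation}\label{eq:sum}
-y^nz\,\Omega'(z)=\sum_\zeta\bigl(|\zeta|R_\zeta-\varepsilon_\zeta F\bigr),
\end{equation}
with uniform convergence on $\Gamma$.

Consider the alternating bilinear form
\[
\langle F,G\rangle=\CT[F]\CT[yG]-\CT[yF]\CT[G].
\]
It is unchanged if $y$ is replaced by $x$. So for any Laurent series $R$,
\begin{align*}
\langle(z-\zeta)R,R\rangle=\langle zR,R\rangle&=R_{-1}(R_{-1}-R_1)-(R_{-2}-R_0)R_0\\
&=\Delta_{-1}(R)+\Delta_0(R).
\end{align*}
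Division by $z-\zeta$ either removes a zero factor of $\Omega$ or repeats a pole factor. By \eqref{eq:y}, $R_\zeta$ is thus $(z-U)^n$ times a P\'olya product, and this product retains at least one of the two theta functions in \eqref{eq:Om1}. Lemma~\ref{lem:T} gives $\langle F,R_\zeta\rangle>0$.

Now pair \eqref{eq:sum} with $F$ and use \eqref{eq:parts}. Writing $\nu_n=\CT[y^n\Omega]$, we obtain
\begin{equation}\label{eq:mixed}
(n+1)\,\nu_nm_n-n\,\nu_{n+1}m_{n-1}>0\qquad(n\ge1).
\end{equation}
Suppose that $m_n=0$. Then \eqref{eq:mixed} gives $\nu_{n+1}m_{n-1}<0$. The same inequality with $n+1$ in place of $n$ gives $\nu_{n+1}m_{n+1}>0$. Hence $m_{n-1}m_{n+1}<0$.\qed

\subsection{Proof of Theorem~\ref{thm:sign} for $q>1$}
Write $\cL=\cL_{a,c}$. We first show that
\begin{equation}\label{eq:turan}
\cL[xP]^2\ge\cL[P]\,\cL[x^2P]
\end{equation}
for every $P=\prod_{i=1}^N(x-X_i)$ with all $X_i\in(p_0,r_0)$.

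Define $I_K$ like $I$, with $1/\Psi_K$ in place of $\Omega$. By \eqref{eq:dom}, $I_K[f]\to I[f]$ for each polynomial $f$. It therefore suffices to prove \eqref{eq:turan} for $I_K$ when $2K\ge N+4$. For $\deg f\le2K-2$, closing $\Gamma$ to the right gives
\[
I_K[f]=-\sum_{0\le j<K}\Res_{x=r_j}\frac{f(x)\,dx}{\Psi_K}.
\]
Choose $H$ larger than all $|p_j|$ and $|r_j|$ with $j<K$. Substitute $x=H(1-u)/(1+u)$, that is, $u=u(x)=(H-x)/(H+x)$. Then $P\,dx/\Psi_K=(1+u)^2R(u)\,du$, where
\[
R(u)=C\,\frac{(1+u)^{2K-N-4}\prod_i\bigl(u-u(X_i)\bigr)}{\prod_{j<K}\bigl(u-u(r_j)\bigr)\bigl(u-u(p_j)\bigr)}
\]
and $C$ is a nonzero real constant. Lemma~\ref{lem:T} applies to $R$ on the annulus $u(r_0)<|u|<u(p_0)$. The poles surrounded by this annulus are exactly the $u(r_j)$. Thus
\begin{align*}
-I_K[P]&=R_{-1}+2R_{-2}+R_{-3},\\
-I_K[xP]&=H(R_{-1}-R_{-3}),\\
-I_K[x^2P]&=H^2(R_{-1}-2R_{-2}+R_{-3}).
\end{align*}
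It follows that $I_K[xP]^2-I_K[P]I_K[x^2P]=4H^2\Delta_{-2}(R)\ge0$, which proves \eqref{eq:turan}.

Inequality \eqref{eq:turan} is unchanged if the multipliers $x$ and $x^2$ are replaced by $y=x-X$ and $y^2$. Taking $P=y^{n-1}$ gives $m_{n-1}m_{n+1}\le m_n^2$. It remains to show that no two consecutive moments vanish.

We have $m_0=1$. Since all $\beta_h\ne0$, the Hankel determinants of $(m_n)$ are nonzero, so infinitely many $m_n$ are nonzero. If two consecutive moments vanished, there would thus be $i\ge0$ and $j\ge2$ with
\[
m_i\ne0,\qquad m_{i+1}=\cdots=m_{i+j}=0,\qquad m_{i+j+1}\ne0.
\]
For small $\epsilon>0$, take $P=y^i(y+\epsilon)^{j-2}(y\pm\epsilon)$. Then
\[
\cL[P]=\pm\epsilon^{j-1}m_i,\qquad\cL[yP]=0,\qquad\cL[y^2P]=m_{i+j+1}.
\]
One of the two signs contradicts \eqref{eq:turan}.\qed

\subsection{Proof of Theorem~\ref{thm:main}}
Assume first the additional hypotheses in the last sentence of the theorem. Fix $t<0$, and define $s,a,c>0$ and $X$ by
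\[
s^2=-t\bigl(\kappa+(1-q)\lambda\bigr),\qquad a-c=\frac Ms,\qquad ac=-\frac{t\kappa}{s^2},\qquad X=c-a-\frac{(1-q)L}s.
\]
Then $1-ac=-t(1-q)\lambda/s^2$, so $(1-q)(1-ac)>0$. Comparing \eqref{eq:J} with \eqref{eq:ASC} by the first rule of Section~\ref{sec:prelim}, we get
\[
\mu_n(t)=\Bigl(\frac s{1-q}\Bigr)^n\cL_{a,c}[(x-X)^n].
\]
Furthermore, with $\eta=(1-q)L/s$,
\[
(1-a^2-aX)(1-c^2+cX)=(1-ac+a\eta)(1-ac-c\eta)=\frac{-t(1-q)^2}{s^4}\,\Phi(t)>0.
\]
Hence $X$ lies strictly between $c-1/c$ and $1/a-a$, and Theorem~\ref{thm:sign} yields
\begin{equation}\label{eq:sturm}
t<0,\quad\mu_n(t)=0\quad\Longrightarrow\quad\mu_{n-1}(t)\mu_{n+1}(t)<0.
\end{equation}

By the Motzkin path expansion, $\mu_n$ has degree $n$, constant term $w^n>0$ and leading coefficient $v^n>0$. Suppose that $\mu_n$ has zeros $0>t_1>\cdots>t_n$ and is strictly interlaced by $\mu_{n-1}$, as is the case for $n=1$. Then $\mu_{n-1}(t_i)$ has sign $(-1)^{i-1}$. By \eqref{eq:sturm}, $\mu_{n+1}(t_i)$ has sign $(-1)^i$. Also $\mu_{n+1}$ is positive at $0$ and has sign $(-1)^{n+1}$ near $-\infty$. It therefore has a zero in each of the $n+1$ intervals into which the $t_i$ divide $(-\infty,0)$. This completes the induction.

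For general parameters, we approximate. First replace $L$ by $(1-\epsilon)L$, where $0<\epsilon<1$. As $\Phi$ is concave in $L$, we now have $\Phi(t)\ge-\epsilon\lambda^2t$ for $t<0$. The coefficients of $t^0$ and $t^2$ in $\Phi$ are $w(\lambda b-\kappa w)$ and $v(\lambda b'-\kappa v)$. They are nonnegative, so $\lambda b\ge\kappa w$ and $\lambda b'\ge\kappa v$.

Next add $\delta$ to $b$ and $b'$, and add $\delta^2$ to $v$, $w$ and $\kappa$. For small $\delta>0$, these two coefficients increase, while the coefficient of $t$ changes by $O(\delta)$. So both inequalities in \eqref{eq:cond} become strict. Finally, $\Phi$ does not involve $q$, so we may move $q$ slightly away from $0$ and $1$.

The original parameters are thus a limit of parameters already treated. Real-rootedness and interlacing pass to the limit by Hurwitz's theorem.\qed

\subsection{Proof of Theorem~\ref{thm:B} and of the corollaries}

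\begin{proof}[Proof of Theorem~\ref{thm:B}]
Take $L=w+vt$, $M=1+t-(1-q)L$ and $\kappa=1-(1-q)\lambda$. The hypotheses give $\kappa,b,b'\ge0$, and $\kappa-(q-1)\lambda=1$. The coefficients \eqref{eq:J} become \eqref{eq:B}, with $w$ replaced by $L$. For $t<0$,
\[
\Phi(t)=(\lambda-L)(L-\lambda t)=(\lambda-w-vt)\bigl(w-(\lambda-v)t\bigr)\ge0.
\]
So Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:E}]
The first assertion is Theorem~\ref{thm:B} with $\lambda=1$, $v=0$ and $w\in\{0,1\}$. Taking $\xi_{2h-1}=[h]$ and $\xi_{2h}=t[h]$ in \eqref{eq:contr} gives
\[
E_{n+1}(t\,|\,q)=B_n(t,1+q,1+t\,|\,q).
\]
For the right-hand side, $\kappa=q^2$ and $\Phi(t)=(q-t)(1-qt)$. Hence the strict form of Theorem~\ref{thm:main} applies when $q\notin\{0,1\}$. The two remaining cases are the classical ones.

Finally, put $\mathsf d=\mathsf e=0$ in the specialization of \eqref{eq:master} that gives \eqref{eq:cyc}. This shows that \eqref{eq:gamma} is the moment for \eqref{eq:J} with $L=0$, $M=1$ and $\kappa=1-(1-q)\lambda$. Here $\Phi(t)=-\lambda^2t$.
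\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:other}]
a) By \cite{Wil,Cor}, these polynomials are the moments for $\gamma_h=(1+t)[h+1]$ and $\beta_h=tq[h]^2$. Take $L=1+t$, $M=qL$, $\lambda=q$ and $\kappa=q^2$. Then $\Phi(t)=-q^2t$.

b) By \cite{KZ}, we have $\gamma_h=t+[h]$ and $\beta_h=t[h]$. Take $L=t$, $M=\lambda=1$ and $\kappa=0$. Then $\Phi=0$.

c) Let $Y$ be a $q$-Gaussian variable; it is bounded because $q<1$. With $L=\lambda=1$ and $M=\kappa=0$ we have $\mu_n(t)=\mathbb E(1+\sqrt t\,Y)^n$. So $\mu_n(-z^2/n^2)$ has only real zeros. It converges locally uniformly to $\mathbb E\,e^{izY}$, and Hurwitz's theorem applies.
\end{proof}

\section{Interpretation using the exclusion process}\label{sec:asep}

In this section, for $v,w\ge0$, we put
\[
\lambda=v+w-(1-q)vw,\qquad Z_n(t)=B_n(t,\lambda,w+vt\,|\,q).
\]
The following identification is known \cite{BECE,JV}. We recall its proof to fix the normalization.

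\begin{lemma}\label{lem:asep}
If $w=1/\alpha$ and $v=1/\beta$, then $Z_n(t)$ is a positive multiple of $\mathbb E\,t^{N_n}$.
\end{lemma}

\begin{proof}
Let $D$ and $E$ be the bidiagonal matrices with entries
\[
D_{h,h}=[h]+vq^h,\quad D_{h,h+1}=[h]+\lambda q^h,\quad E_{h,h}=[h]+wq^h,\quad E_{h+1,h}=[h+1]
\]
for $h\ge0$. They satisfy $DE-qED=D+E$, $\alpha\langle0|E=\langle0|$ and $\beta D|0\rangle=|0\rangle$. By the matrix ansatz \cite{DEHP}, the numbers $\langle0|W|0\rangle$ solve the stationarity equations, where the word $W$ has a letter $D$ for each particle and $E$ for each empty site. The chain is irreducible, and the empty configuration has weight $w^n>0$. So these numbers are a common positive multiple of the stationary probabilities. Finally, $\langle0|(tD+E)^n|0\rangle=Z_n(t)$ by \eqref{eq:B}.
\end{proof}

The obstruction to real zeros is a phase transition at a positive value of $t$, as in the Lee--Yang theory.

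\begin{proposition}\label{prop:neg}
Let $0\le q<1$, $\lambda\ne0$ and $(1-q)\max(v,w)>1$. Then $Z_n$ has a nonreal zero for all sufficiently large $n$.
\end{proposition}

\begin{proof}
Put $A=(1-q)v-1$ and $C=(1-q)w-1$. Then $A,C\ge-1$ and $1-AC=(1-q)\lambda\neq0$. Exchanging $v$ and $w$ replaces $Z_n(t)$ by $t^nZ_n(1/t)$, so we may assume that $A>0$.

For $t>0$ we have $(1-q)^nZ_n(t)=\langle0|J_t^n|0\rangle$, where $J_t$ is the bounded tridiagonal operator on $\ell^2$ with
\begin{gather*}
(J_t)_{h,h}=1+t+(At+C)q^h,\\
(J_t)_{h,h+1}=\sqrt t\,(1-ACq^h),\qquad(J_t)_{h,h-1}=\sqrt t\,(1-q^h).
\end{gather*}
As $t\to\infty$, the operator $J_t/t$ tends in norm to $\operatorname{diag}(1+Aq^h)$. This limit has the simple isolated dominant eigenvalue $1+A$, with eigenvector $|0\rangle$. By perturbation theory \cite{Kato}, $J_t/t$ has, for large $t$, a simple dominant eigenvalue near $1+A$ and no other spectrum nearby. Its spectral projection has a nonzero $(0,0)$ entry.

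For $A^2t>1$, the vector $\bigl((A\sqrt t\,)^{-h}\bigr)_{h\ge0}\in\ell^2$ is an eigenvector of $J_t$ with eigenvalue
\[
\Lambda(t)=(1+At)(1+1/A).
\]
Since $\Lambda(t)/t\to1+A$, this is the dominant eigenvalue for large $t$. For all such $t$,
\begin{equation}\label{eq:limit}
(1-q)\,Z_n(t)^{1/n}\longrightarrow\Lambda(t).
\end{equation}

The coefficients of $Z_n$ are nonnegative, by Lemma~\ref{lem:asep} and continuity. Suppose that $Z_n$ is real-rooted for infinitely many $n$. For these $n$, the functions $Z_n^{1/n}$ extend holomorphically to $\mathbb C\setminus(-\infty,0]$, where they are bounded by $\|J_{|t|}\|/(1-q)$. By Vitali's theorem, \eqref{eq:limit} holds along this subsequence for every $t>0$.

Now let $t\to0$. Then $\Lambda(t)\to1+1/A$, and $J_t$ tends in norm to $\operatorname{diag}(1+Cq^h)$. If $C\le0$, this limit has norm at most $1$, which contradicts $\Lambda(t)\le\|J_t\|$. If $C>0$, the perturbation argument above gives $\Lambda(t)\to1+C$. Then $AC=1$, again a contradiction.
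\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asep}]
Take $w=1/\alpha$ and $v=1/\beta$. If $\alpha+\beta=1-q$, then $\lambda=0$ and $Z_n=(w+vt)^n$. If $\min(\alpha,\beta)\ge1-q$, then $b=1-(1-q)w$ and $b'=1-(1-q)v$ are nonnegative. So are
\[
\lambda-w=vb,\qquad\lambda-v=wb',\qquad1-(1-q)\lambda=bb',
\]
and Theorem~\ref{thm:B} applies. All other rates are covered by Proposition~\ref{prop:neg}.
\end{proof}

\begin{rem}
Take $v=0$ and $w=\lambda>0$. Theorem~\ref{thm:B} and Proposition~\ref{prop:neg} show that the polynomials
\[
B_n(t,\lambda,\lambda\,|\,q)=\sum_{\sigma\in\Sym_n}t^{\des\sigma}\lambda^{\operatorname{rec}\sigma}q^{\bca\sigma},
\]
where $\operatorname{rec}$ counts records, are all real-rooted if and only if $(1-q)\lambda\le1$.
\end{rem}

\section{Concluding remarks}

Our proof uses the product form of $\Omega$. We have no such weight for \eqref{eq:A} when both $\lambda$ and $y$ differ from $1$. Some further restriction is needed there, since $A_3(t,1,y,1)=1+4yt+yt^2$ has nonreal zeros for $0<y<1/4$. We have not settled the derangement case.

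\begin{problem}
Is $A_n(t,\lambda,y,0)$ real-rooted for all $\lambda,y>0$?
\end{problem}

The same difficulty arises when both patterns 2-31 and 31-2 are counted.

\begin{problem}
Is $\sum_{\sigma\in\Sym_n}t^{\des\sigma}p^{\cab\sigma}q^{\bca\sigma}$ real-rooted for all $p,q\ge0$?
\end{problem}

This polynomial is symmetric in $p$ and $q$ \cite{Cor}, so Corollary~\ref{cor:E} gives a positive answer on the lines $p=1$ and $q=1$.

\end{document}
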